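# Critical Behavior and Fractal Boundaries in Power-Law Sequential Adsorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** The clustering transition of power-law sequential adsorption is analyzed rigorously in every dimension $n$. The sticking probability decays as $r^{-\alpha}$ with the distance $r$ to the nearest particle. In the thermodynamic limit at fixed coverage, the order parameter $V$ equals one for all $\alpha\ge n$. Below the transition, $1-V$ vanishes as $[(n-\alpha)\ln(1/(n-\alpha))]^{1/2}$. The linear onset reported earlier thus holds only at fixed particle number. For $n<\alpha<n+1$ the cluster has a random scaling limit, whose boundary has fractal dimension exactly $2n-\alpha$. The growth exponents of the entire clustered phase are also obtained.

---

Irreversible deposition can produce nearly uniform layers or dense, isolated clumps, according to how strongly earlier particles attract later ones. Random and cooperative sequential adsorption describe the case of short-range influence [1]. Influence that decays as a power of distance appears in the spread of populations [2], in first-passage percolation [3] and in city growth [4]. In these models the contributions of all occupied sites are added. In $n$ dimensions the growth law then changes at decay exponents $n$, $2n$ and $2n+1$ [2,3], and fractal cluster boundaries have been measured numerically [4].

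Biham, Malcai, Lidar and Avnir [5] introduced power-law sequential adsorption (PLSA), in which only the nearest particle counts. They located a clustering transition at $\alpha_c=n$ and simulated it in two dimensions. For a fixed number of particles on an infinite line, they reported that the order parameter and the fractal dimension rise linearly above $\alpha_c$. To our knowledge, the limit of many particles has remained unsolved. The closest rigorous work concerns Deijfen's continuum growth model [6], in which balls of random radius are added at random points of a growing set. For radii with tail $r^{-\alpha}$, Gouéré and Marchand showed that growth is linear exactly when $\alpha>n+1$ [7].

This Letter shows that PLSA is dual to Deijfen's model, and determines its thermodynamic limit, its critical behavior and the fractal dimension of its clusters.

In PLSA, balls of unit diameter and volume $v$ are deposited at unit rate per unit volume, starting from one seed at the origin. A particle at distance $r$ from the nearest adsorbed center sticks with probability

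$$p(r)=\min(1,r^{-\alpha}),\qquad \alpha>0. \tag{1}$$

Let $A_t$ be the set of adsorbed centers at time $t$. Once $M$ particles have stuck, the order parameter $V$ is the fraction of their total volume $vM$ that is lost to overlap. In a periodic box of side $L$ we have $V=1-\eta/\eta_0$, where $\eta_0=vM/L^n$ and $\eta$ is the covered fraction. We write $\sigma=\alpha-n$, $\delta=n-\alpha$ and $\omega=2^nv$. Three statements will be proved for every $n\ge1$.

**(A)** In infinite space with $\alpha>n$, put $\alpha_*=\min(\alpha,n+1)$. As $M\to\infty$, in probability,

$$\operatorname{diam}(\text{cluster})=M^{1/\alpha_*+o(1)},\qquad 1-V=M^{n/\alpha_*-1+o(1)}. \tag{2}$$

For $\alpha<n+1$, the factors $M^{o(1)}$ are tight in $(0,\infty)$.

**(B)** For $n<\alpha<n+1$, the set $t^{-1/\sigma}A_t$ converges in law, in the Hausdorff metric, to a random compact set with nonempty interior. Almost surely, the Hausdorff and box-counting dimensions of its boundary both equal

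$$D=2n-\alpha. \tag{3}$$

**(C)** As $L\to\infty$ at any fixed $\eta_0>0$, $V$ converges in probability to a constant $V_\infty$. One has $V_\infty=1$ for $\alpha\ge n$ and $V_\infty<1$ for $\alpha<n$. As $\alpha\uparrow n$,

$$1-V_\infty\asymp\sqrt{(n-\alpha)\ln\frac1{n-\alpha}}. \tag{4}$$

Here $\asymp$ means that the ratio stays between two positive constants. Below, $c$ and $C$ denote positive constants, $B(x,r)$ is a ball, and $|\cdot|$ applied to a set is its volume.

We first express the model in terms of *chains*. Let events $(x,t,r)$ form a Poisson process of intensity $dx\,dt\,\alpha r^{-\alpha-1}dr$. Keep the events whose *reach* $r$ is at least $\varepsilon$, and let an event stick if an adsorbed center lies within its reach. For $\varepsilon=1$ this is Eq. (1). Other cutoffs, including $\varepsilon=0$, are built from the same events.

A chain is a location $x_0$ followed by finitely many events with increasing times and $|x_i-x_{i-1}|\le r_i$. The adsorbed set $A_t^\varepsilon$ consists of the origin and the end points of chains from it with times in $(0,t]$. The law is invariant under

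$$(x,r,\varepsilon,t)\mapsto(\lambda x,\lambda r,\lambda\varepsilon,\lambda^\sigma t). \tag{5}$$

Chains obey a *speed bound* when $\alpha<n+1$. Fix $q\ge\ell\ge b$, a ball of radius $q$, and a time interval of length $h$. Consider chains in this interval with reaches at most $b$. Let $P$ be the probability that one of them has a vertex in the ball and another vertex at distance at least $\ell$ from the first. Then

$$P\le C(q/\ell)^n\chi\, e^{-c\ell/b}\quad\text{whenever}\quad \chi:=Chb^{1-\sigma}/\ell\le\tfrac12 . \tag{6}$$

The constants are uniform for $\alpha$ in compact subsets of $(0,n+1)$.

The proof adapts the greedy path argument of Ref. [7] by also using the order of the times. Follow the chain from the vertex in the ball until its length lies in $[\ell,2\ell]$. Put events with reach in $(2^{-j-1}b,2^{-j}b]$ in class $j\ge0$, and let $\kappa=(1-\sigma)/(n+1)$. The reaches in some class sum to at least $(1-2^{-\kappa})2^{-j\kappa}\ell$. That class therefore has at least $k=\lceil y_j\rceil$ events, where $y_j=c\,2^{j\alpha/(n+1)}\ell/b$. The expected number of time-ordered $k$-tuples of this class, starting in the ball of radius $3q$ and having length at most $2\ell$, is at most

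$$\omega(3q)^n\,\frac{[h(2^{j+1}/b)^\alpha]^k}{k!}\,\frac{[n!\,\omega(2\ell)^n]^{k-1}}{(nk-n)!}\le C\Big(\frac q\ell\Big)^n\Big[\frac{Ch\ell^n2^{j\alpha}}{b^\alpha k^{n+1}}\Big]^k .$$

The last bracket is at most $\chi$. Since $y_j$ grows geometrically, summing over $j$ gives Eq. (6).

Two further estimates hold for $0<\sigma<1$. First,

$$\mathbb P\big(\text{a chain within time }h\text{ visits both }B(z,r)\text{ and }B(z,2r)^c\big)\le Chr^{-\sigma}. \tag{7}$$

Indeed, such a chain has a crossing portion in which every step has an end in $B(z,2r)$. If a step has reach $r'>r$, its event lies within $3r'$ of $z$. The expected number of such events is $Chr^{-\sigma}$. Otherwise Eq. (6) applies with $q=\ell=b=r$.

Second, suppose that a cube of side $\rho\ge\varepsilon$ meets the cluster at a stopping time. The further time $T$ until the whole cube lies within $\varepsilon/2$ of the closure of the cluster satisfies

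$$\mathbb E\,T\le C\rho^\sigma. \tag{8}$$

To see this, wait at stage $j\ge1$ until each subcube of side $2^{-j}\rho$ receives an event with reach at least $\max(\varepsilon,2^{1-j}\rho\sqrt n)$. These events stick. Stop when the subcubes have diameter at most $\varepsilon/2$, or continue forever if $\varepsilon=0$. Stage $j$ takes mean time at most $Cj(2^{-j}\rho)^\sigma$, which is summable.

We now turn to the *morphology* of the clustered phase, beginning with $0<\sigma<1$. Let $K_t$ be the closure of $A_t^0$. It is compact by Eq. (7), and has nonempty interior for $t>0$ by Eq. (8). By Eq. (5), $t^{-1/\sigma}A_t$ has the law of $A_1^\varepsilon$ with $\varepsilon=t^{-1/\sigma}$. As $\varepsilon\downarrow0$ these sets increase to $A_1^0$, so they converge to $K_1$. This is the limit in (B).

The volume covered by balls of diameter $\varepsilon$ around $A_s^\varepsilon$ tends to $|K_s|$ in probability. The upper bound follows from compactness. For the lower bound, fix $s'<s$. A point of $K_{s'}$ is arbitrarily close to $A_{s'}^\varepsilon$ for small $\varepsilon$, so by Eq. (8) it is covered at time $s$ with probability tending to one. Also $|K_{s'}|\uparrow|K_s|$ as $s'\uparrow s$, by monotonicity and scaling.

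The total sticking rate, multiplied by $\varepsilon^\alpha$, lies between the covered volume and $\int p(\operatorname{dist}(y,K_s)/\varepsilon)\,dy$. Both tend to $|K_s|$. Hence $\varepsilon^\alpha\#A_1^\varepsilon\to\int_0^1|K_s|\,ds$ in probability. In the original units, the diameter, covered volume and particle number are of order $t^{1/\sigma}$, $t^{n/\sigma}$ and $t^{\alpha/\sigma}$, with factors tight in $(0,\infty)$. All three increase with $t$, and eliminating $t$ proves (A) for $\alpha<n+1$.

For $\alpha\ge n+1$, note that lowering $\alpha$ enlarges all reaches stochastically. Comparison with exponents just below $n+1$ bounds the diameter by $t^{1+o(1)}$. The sticking rate is at most $C(1+\text{diameter})^n$, so the particle number is at most $t^{n+1+o(1)}$.

Conversely, a point $y$ is covered in mean time at most $C(1+|y|)$, by waiting for events in successive balls of radius $1/4$ spaced at most $1/2$ apart. By Markov's inequality, half of $B(0,\theta t)$ is covered at time $t/2$ with probability at least $1-C\theta-o(1)$. At least $c\theta^nt^{n+1}$ particles then stick there by time $t$, with probability tending to one. This completes (A). In both regimes, the $M$th particle arrives at time $M^{1-n/\alpha_*+o(1)}$.

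To obtain the *fractal dimension*, return to $0<\sigma<1$ and $\varepsilon=0$. In a fixed bounded region, let $N_j(t)$ count the dyadic cubes of side $2^{-j}$ that meet $\partial K_t$. The threefold enlargement of such a cube meets $A^0_t$ but is not contained in $K_t$. By Eq. (8),

$$\mathbb E\int_0^\infty N_j(t)\,dt\le C2^{j(n-\sigma)}.$$

Thus $\sum_jj^{-2}2^{-j(n-\sigma)}N_j(t)<\infty$ almost surely, for almost every $t$. By scaling, the upper box-counting dimension of $\partial K_1$ is at most $n-\sigma$.

The lower bound needs a refinement of Eq. (7). Let $\varphi(h)$ be the probability that chains within time $h$ lead from distance at least one from a given point $y$ to points arbitrarily close to $y$. Then

$$\varphi(h)=o(h)\qquad(h\to0). \tag{9}$$

Fix small $b$ and $\rho$. Take a chain ending in $B(y,\rho)$, and consider its part after the last visit at distance at least one. There are three cases.

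- All its reaches are at most $b$. By Eq. (6), this has probability at most $Chb^{1-\sigma}$.
- An event with larger reach falls in $B(y,2\rho)$. This has probability at most $Chb^{-\alpha}\rho^n$.
- Such an event falls elsewhere in $B(y,1)$ and is followed by a crossing from outside $B(y,2\rho)$ into $B(y,\rho)$. By Eq. (7), this has probability at most $Ch^2b^{-\alpha}\rho^{-\sigma}$.

Divide by $h$ and let $h$, $\rho$ and $b$ tend to zero in that order.

We next embed a branching process in the boundary. Fix a small $\theta>0$ and a dyadic number $a\le1/20$ with $a^\sigma\le1/2$. Put $t_k=1-\theta a^{k\sigma}$. A *node* of level $k$ is a point $z$ with $a^k\le\operatorname{dist}(z,K_{t_k})\le2a^k$. Rescale so that $a^k=1$. The interval $(t_k,t_{k+1}]$ then has length between $\theta/2$ and $\theta$. Use only events in this interval that are centered in the open ball $B(z,1)$.

A *germ* is an event in $B(z,1/20)$ with reach at least 3, and it necessarily sticks. Let $\Gamma$ be the closure of the set reached by subsequent chains from it. Call $z$ fertile if it has a germ with two properties:

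- Without the germ, no chain leads from outside the open ball $B(z,1)$ into $B(z,2/5)$.
- $\Gamma\subset B(z,1/5)$.

This germ is unique. Since the open unit ball was vacant at time $t_k$, the set $K_{t_{k+1}}$ coincides with $\Gamma$ in the interior of $B(z,2/5)$.

The children of a fertile node are a maximal $2a$-separated subset of $\{y:a\le\operatorname{dist}(y,\Gamma)\le2a\}$, chosen by a fixed measurable rule. Other nodes have no children. The children are nodes of level $k+1$. They lie in $B(z,3/10)$, and their open balls of radius $a$ are disjoint. Distinct nodes of the resulting tree use disjoint space-time regions, whose positions are fixed by earlier events. Their rescaled offspring patterns are therefore independent and identically distributed.

To bound the mean number $m$ of children, integrate over the position and time of the germ using the Mecke formula [8], and move the germ to the space-time origin. Let $G_s$ be the event that $K_s\subset B(0,0.15)$ and that no chain during $[-\theta,s]$ visits both $B(0,0.45)$ and $B(0,0.9)^c$. If time $s$ remains after the germ, $G_s$ implies fertility and $\Gamma=K_s$. Consequently

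$$m\ge ca^{-n}I_a,\qquad I_a=\int_0^{\theta/2}\mathbb E\Big[1_{G_s}\big|\{y:a\le\operatorname{dist}(y,K_s)\le2a\}\big|\Big]ds. \tag{10}$$

By Eq. (7), $\mathbb P(G_\theta)>0$ for small $\theta$. Given the past, a point at distance at least $a$ from $K_s$ belongs to $K_{s+h}$ with probability at most $\varphi(ha^{-\sigma})$. Summing over dyadic $a\le1$ gives, for $h<\theta/2$,

$$h\,\mathbb E\big[1_{G_\theta}(|K_{\theta/2}|-|K_h|)\big]\le\mathbb E\Big[1_{G_\theta}\int_0^{\theta/2}|K_{s+h}\setminus K_s|\,ds\Big]\le\sum_aI_a\,\varphi(ha^{-\sigma}).$$

The left side is at least $ch$ for small $h$. If $\sum_aI_aa^{-\sigma}$ were finite, Eq. (9) and dominated convergence would make the right side $o(h)$. So this sum diverges. For every $\sigma'\in(\sigma,1)$ there are thus arbitrarily small $a$ with $m\ge ca^{\sigma'-n}$.

We use the following theorem [9]. Consider nested balls with disjoint interiors, contraction ratio $a$, and independent, identically distributed offspring patterns of bounded size and mean size $m>1$. Their limit set is nonempty with positive probability, and then has Hausdorff dimension $\ln m/\ln(1/a)$ almost surely. Here this dimension can be made arbitrarily close to $n-\sigma$.

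A node exists at every time $t_k$, and its tree survives with a conditional probability that does not depend on $k$. By Lévy's zero-one law, some such tree survives almost surely. Each of its limit points lies within $a^k/2$ of a node of every sufficiently large level $k$. It therefore belongs to $K_1$ but to no $K_t$ with $t<1$.

If such a point were interior to $K_1$, some rational cube would become filled exactly at time 1. The filling times of the rational cubes have only countably many atoms in all. So interior points of this kind are almost surely absent at some fixed time, and by scaling also at time 1. The limit set thus lies in $\partial K_1$, which proves (B).

Consider now the *order parameter*. At fixed $M\ge2$ in infinite space, the total sticking rate is at least its initial value $\omega\alpha/\sigma$. Particle $k+1$ therefore touches an earlier one with probability at most $k\sigma/\alpha$. The second particle alone loses mean volume $v^2\sigma/(\omega\alpha)$. Hence

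$$\frac{\sigma}{2^n\alpha M}\le\mathbb EV\le\frac{M\sigma}{2\alpha}.$$

This extends the linear onset of Ref. [5] to all dimensions. By (A), however, $V\to1$ as $M\to\infty$ for every $\sigma>0$.

The same limit holds in a periodic box at fixed $\eta_0$. Use the same events in $B(0,L/4)$ for the box and for infinite space. While the cluster stays in $B(0,L/8)$, the remaining events stick at total rate $O(L^{-\sigma})$ in either geometry. By (A), adsorbing $M\asymp L^n$ particles takes time $o(L^\sigma)$ and gives diameter $o(L)$. The two processes agree with probability tending to one, so $V_\infty=1$ for $\alpha>n$.

For $\alpha\le n$ we use *duality*, in the spirit of Ref. [10]. Start from $B(y,r)$ at time $t$ and read the events backward, continuing into negative times if necessary. Whenever an event is centered in the current set, add its ball to the set. By the definition of chains, $\operatorname{dist}(y,A_t)\le r$ exactly when this dual contains the seed after time $t$. For $\varepsilon=1$, the dual is Deijfen's process with radius tail $r^{-\alpha}$.

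Let $U_\rho$ be the first time at which the dual has received a ball of radius at least $\rho$, counting the initial ball. A ball of radius $\rho\ge1/2$ receives an event with reach at least $2\rho$ at rate $\omega2^{-\alpha}\rho^\delta$. For $\delta>0$, repeated doubling shows that the explosion time $\zeta_r=\lim_{\rho\to\infty}U_\rho$, starting from radius $r\ge1/2$, satisfies

$$\mathbb E\zeta_r\le Cr^{-\delta}/\delta. \tag{11}$$

The same bound holds for the time needed to engulf the periodic box, uniformly in $L$. The function $f_r(t)=\mathbb P(\zeta_r\le t)$ is continuous, because the dual begins with an independent exponential wait. It is positive for $t>0$, because an arbitrarily large ball can arrive at once.

Before $U_\rho$ the radii are bounded and the number of balls is dominated by a Yule process. The dual therefore stays in $B(y,\ell)$ until $U_\rho$ with probability tending to one as $\ell\to\infty$. If it does so and $|y|>\ell$, it cannot reach the seed before $U_\rho$. By Eq. (11), it reaches the seed soon afterward.

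Thus $\{\operatorname{dist}(y,A_t)\le r\}$ is approximated by the local event that $U_\rho\le t$ and the dual stays in $B(y,\ell)$ before $U_\rho$. The error probability vanishes as $L$, $\ell$ and $\rho$ tend to infinity in that order. The local events are independent for points more than $2\ell$ apart. By Chebyshev's inequality, the fraction of the box within distance $r$ of $A_t$ converges in probability to $f_r(t)$.

In particular, the covered fraction tends to $f=f_{1/2}$, and the sticking rate per unit volume tends to $g=\int_1^\infty f_r\,\alpha r^{-\alpha-1}dr$. The particle density tends to the time integral of $g$. Monotonicity in $t$ then gives

$$V_\infty=1-\frac{f(t_*)}{\eta_0}<1,\qquad\text{where}\quad v\int_0^{t_*}g(t)\,dt=\eta_0. \tag{12}$$

The *critical behavior* follows from a renewal structure in the dual. From now on $0\le\delta\le1/4$, and all constants are uniform in $\delta$. First take $\varepsilon=0$ and start from a ball of radius $\rho_0=1$ at time $\tau_0=0$. Let $\tau_{k+1}$ be the first time after $\tau_k$ at which the dual receives an event with reach at least $2\rho_k$, and call that reach $\rho_{k+1}$.

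A *cycle* closes at the first index $J\ge1$ for which $\rho_J$ is at least the diameter of the dual just before $\tau_J$. The new ball then contains the entire dual, so the process restarts on a larger scale. Put $\xi=\tau_J$ and $X=\ln\rho_J\ge\ln2$.

Both $\xi$ and $X$ have exponential tails. To prove this, measure lengths in units of $\rho_k$ and times in units of $\rho_k^{-\delta}\le1$. The wait $\tau_{k+1}-\tau_k$ is at most the exponential wait for a suitable event in the ball added at $\tau_k$. That exponential wait is independent of the events with reach below 2. Also $\ln(\rho_{k+1}/2\rho_k)$ is exponential with parameter $\alpha$, independently of the history before $\tau_{k+1}$.

Let $q_k$ be the rescaled diameter at $\tau_k$. By Eq. (6) with $b=2$, the distance $H$ by which the dual advances before $\tau_{k+1}$ has conditional mean at most $C\ln(2+q_k)$. Since $q_{k+1}\le2+q_k/2+H$, the conditional mean of $q_{k+1}$ is at most $\frac23q_k+C_0$. The cycle closes at step $k+1$ with conditional probability at least $\pi(q_k)$, for a positive decreasing function $\pi$.

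Put $W=2C_0/\pi(6C_0)$. Treating $q_k\le6C_0$ and $q_k>6C_0$ separately, we find on $\{J>k\}$ that

$$\mathbb E\big[(q_{k+1}+W)1_{J>k+1}\mid\text{past}\big]\le(1-c)(q_k+W).$$

So $J$ has an exponential tail. Chernoff's bound for the waits and the logarithmic increments gives the same for $\xi$ and $X$.

Cycles are also nondegenerate. By Eq. (6), the dual stays bounded for a fixed short time with probability at least $1/2$, so $\mathbb E\xi\ge c$. Moreover, its diameter just before $\tau_1$ is below a constant $\ell_0\ge2$ with probability at least $1/2$. Requiring also $\rho_1\ge\ell_0$ gives an event of probability at least $c$ on which

$$J=1\ \text{ and, given }\xi,\ \ X-\ln\ell_0\text{ is exponential with parameter }\alpha. \tag{13}$$

A small cutoff rarely affects a cycle. Precisely, if $\varepsilon^{-\delta}\le2$, then

$$\mathbb P(\text{the closing event is not centered in the dual with cutoff }\varepsilon)\le C\varepsilon^c. \tag{14}$$

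Outside this event, the two duals equal the same ball at time $\xi$. By monotonicity, the bound also applies to every smaller cutoff.

To prove Eq. (14), restrict reaches to at most $b=\varepsilon^{-\theta}$ and times to at most $h=\theta\ln(1/\varepsilon)$, with $\theta$ a small constant. The cycle respects these limits except with probability $C\varepsilon^{c\theta}$. For a point in the difference of the two duals, choose a shortest sequence of balls leading to it. Some radius in the sequence is below $\varepsilon$. No ball is contained in its predecessor, since it could then be omitted.

A ball of radius $r'$ following one of radius $r$ must therefore be centered in a shell of volume at most $Cr^{n-1}\min(r,r')$. For $\gamma=n-\frac12$ or $\gamma=n-\frac34$, and $r\le b$,

$$\int_0^br^{n-1}\min(r,r')\,r'^{\,\gamma-\alpha-1}dr'\le Cr^{\gamma+\delta}\le2Cr^\gamma .$$

For a sequence of $k$ balls, bound the last volume by $\omega b^{1/2}r_k^{n-1/2}$. Bound the indicator of $r_i<\varepsilon$ by $(\varepsilon/r_i)^{1/4}$, and integrate from the last ball to the first. The difference of the duals then has mean volume at most

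$$C\varepsilon^{1/4}b^{1/2}\sum_{k\ge1}k\,\frac{(Ch)^k}{k!}.$$

The probability that an event with reach at least 2 falls in this difference is at most $h$ times this bound. For small $\theta$ that is $O(\varepsilon^{1/8})$, which proves Eq. (14).

Now let $\delta\downarrow0$. Write $(\xi_i,X_i)$ for independent copies of $(\xi,X)$, and put $S_i=X_1+\dots+X_i$ and $\mu=\mathbb EX$. By Eq. (5), the total duration of all cycles starting from radius $R$ is $R^{-\delta}\Lambda$, where

$$\Lambda=\sum_{i\ge0}e^{-\delta S_i}\xi_{i+1},\qquad \lambda:=\mathbb E\Lambda=\frac{\mathbb E\xi}{1-\mathbb Ee^{-\delta X}}\asymp\frac1\delta .$$

The variables $Y_i=\xi_i-\lambda(1-e^{-\delta X_i})$ are centered and have uniform exponential tails. By Eq. (13), $\operatorname{Var}Y_i\asymp1$. Telescoping gives $\Lambda-\lambda=\sum_{i\ge0}e^{-\delta S_i}Y_{i+1}$. We compare this with

$$Z=\sum_{i\ge0}e^{-\delta\mu i}Y_{i+1},\qquad w^2:=\operatorname{Var}Z\asymp1/\delta .$$

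For each fixed $k\ge2$, the $L^k$ norm of $e^{-\delta S_i}-e^{-\delta\mu i}$ is at most $C_k\delta\sqrt i\,2^{-\delta i}$. The inequalities of Burkholder and Minkowski give

$$\|\Lambda-\lambda-Z\|_k^2\le C_k\,\delta^2\sum_ii\,4^{-\delta i}\le C_k' . \tag{15}$$

Choose $R=\delta^{-C_1}$, with $C_1$ so large that Eq. (14) at $\varepsilon=1/R$ is $O(\delta^5)$ and $R^{-\alpha}\le\delta^3$. Start the duals with cutoffs 0 and 1 from radius $R$. They agree at the ends of the first $\lceil\delta^{-2}\rceil$ cycles, except with probability $O(\delta^3)$. Their remaining times have mean $O(\delta^{-1}2^{-1/\delta})$, by Eq. (11) and the series for $\Lambda$. Replacing $R^{-\delta}\Lambda$ by $\Lambda$ costs $O(\ln(1/\delta))$ in each $L^k$ norm.

For $1/2\le r\le R$, the time $\zeta_r$ lies stochastically between $\zeta_R$ and $\zeta_R$ plus $O(\ln(1/\delta))$ exponential doubling times of bounded mean. Radii above $R$ contribute at most $\delta^3$ to $g$. Equation (15) and Markov's inequality with large $k$ now show that both $f(t)$ and $g(t)$ lie between the two quantities

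$$\mathbb P(\lambda+Z\le t\mp\delta^{-1/4})\mp C\delta^3 . \tag{16}$$

We use Cramér's theorem in the following form [11], where $\Phi$ is the normal distribution function. Suppose that a standardized variable has $k$th cumulant at most $(k-2)!/\Delta^{k-2}$ in absolute value for all $k\ge3$. Then, as $\Delta\to\infty$, its lower tail at $-u$ is $(1+o(1))\Phi(-u)$, uniformly for $0\le u=o(\Delta^{1/3})$.

The $k$th cumulant of $Z$ is at most $k!\,C^k/\delta$ in absolute value, so $Z/w$ qualifies with $\Delta=c\delta^{-1/2}$. Put $t=\lambda-uw$. Uniformly for $1\le u\le\ln(1/\delta)$, Eq. (16) yields

$$f(t),\ g(t)=(1+o(1))\Phi(-u)+O(\delta^3).$$

At earlier times $g=O(\delta^3)$, by monotonicity. The condition on $t_*$ in Eq. (12) therefore has its solution in this range, and becomes

$$(1+o(1))\,vw\int_u^\infty\Phi(-u')\,du'+O(\delta^2)=\eta_0 .$$

Since $w\to\infty$, we have $u\to\infty$, and the integral is asymptotic to $\Phi(-u)/u$. It follows that $u^2\sim2\ln w\sim\ln(1/\delta)$ and $f(t_*)\sim\eta_0u/(vw)$. We conclude that

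$$1-V_\infty\sim\frac{\sqrt{\ln(1/\delta)}}{v\,w}. \tag{17}$$

As $w\asymp\delta^{-1/2}$, this proves Eq. (4). It also shows that the leading term does not depend on $\eta_0$.

It remains to treat $\alpha=n$. Here the cycle durations are the $\xi_i$ themselves. The radii at least double, so the errors in Eq. (14) sum to $O(R^{-c})$ over all cycles starting from radius $R$. When no error occurs, $U_\rho$ falls in the cycle during which $S_i$ passes $\ln(\rho/R)$.

Put $m_0=\mathbb E\xi/\mu$. By the central limit theorem for renewal-reward processes [12], $(U_\rho-m_0\ln\rho)/\sqrt{\ln\rho}$ is asymptotically normal, up to an error $O(R^{-c})$ in probability. Its variance is $w_0^2=\operatorname{Var}(\xi-m_0X)/\mu$, which is positive by Eq. (13). Comparing initial radii as above and letting $R\to\infty$ gives this limit law for initial radius $1/2$.

Take $\rho=L/\ln^3L$ and $\ell=L/\ln L$. By Eq. (6), the dual stays in $B(y,\ell)$ before $U_\rho$ with probability tending to one. It then engulfs the box in mean time $O(\ln\ln L)$. The local approximation leading to Eq. (12) applies again. It shows that the covered fraction at time

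$$t(u)=m_0\ln L+uw_0\sqrt{\ln L}$$

tends to $\Phi(u)$ in probability. Between $t(u-1)$ and $t(u)$, at least of order $L^n\sqrt{\ln L}$ particles stick in the covered region, which exceeds $M$. Hence $\eta\le\Phi(u)+o(1)$ for every fixed $u$. Letting $u\to-\infty$ gives $V_\infty=1$ and completes (C).

In summary, the thermodynamic order parameter of PLSA is saturated throughout the clustered phase. It approaches saturation from the homogeneous side, with exponent $1/2$ and a logarithmic correction, in every dimension. At the transition the large parameter is only $\sqrt{\ln L}$, so we expect simulations to show strong finite-size effects. For $n<\alpha<n+1$ the limiting cluster has a nonempty interior, and its fractal part is its boundary. In the plane the boundary dimension is $4-\alpha$, which equals $3/2$ for the value $\alpha=2.5$ illustrated in Ref. [5]. The numerical amplitude in Eq. (4), and the corrections to Eq. (2) for $\alpha\ge n+1$, are not determined here.

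---

[1] J. W. Evans, Rev. Mod. Phys. **65**, 1281 (1993).

[2] O. Hallatschek and D. S. Fisher, Proc. Natl. Acad. Sci. USA **111**, E4911 (2014).

[3] S. Chatterjee and P. S. Dey, Commun. Pure Appl. Math. **69**, 203 (2016).

[4] D. Rybski, A. García Cantú Ros and J. P. Kropp, Phys. Rev. E **87**, 042114 (2013).

[5] O. Biham, O. Malcai, D. A. Lidar and D. Avnir, Phys. Rev. E **59**, R4713 (1999); arXiv:cond-mat/9908215.

[6] M. Deijfen, Adv. Appl. Probab. **35**, 303 (2003).

[7] J.-B. Gouéré and R. Marchand, Ann. Appl. Probab. **18**, 2300 (2008). Through the duality, the threshold $n+1$ in Eq. (2) corresponds to their threshold for linear growth. They credit the decomposition by weights to J. B. Martin's work on greedy lattice animals.

[8] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.

[9] K. J. Falconer, Math. Proc. Cambridge Philos. Soc. **100**, 559 (1986); R. D. Mauldin and S. C. Williams, Trans. Am. Math. Soc. **295**, 325 (1986).

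[10] Reading a Poisson construction backward is the standard duality for additive processes; see T. E. Harris, Ann. Probab. **6**, 355 (1978). It is applied to a related continuum growth model by A. Louvet and A. Véber, arXiv:2205.03937.

[11] H. Döring, S. Jansen and K. Schubert, Probab. Surveys **19**, 185 (2022), Theorem 2.1, following Rudzkis, Saulis and Statulevičius.

[12] A. Gut, *Stopped Random Walks*, 2nd ed. (Springer, 2009), Chap. 4.
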